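\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Ordered boundary data and reflection symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Serrin's theorem, a smooth bounded domain whose torsion function has constant normal derivative is a ball. We treat a one-directional form of this theorem, modelled on a problem of Li and Nirenberg for the mean curvature. The normal derivative is only assumed to be no larger at the upper end of each vertical chord than at the lower end. We show that this forces symmetry in a horizontal hyperplane for every bounded Lipschitz domain with connected boundary, and we give a linear estimate for the asymmetry. In contrast with the mean curvature, no geometric side condition is needed. There are versions for semilinear equations, for charged conductors, and, in smooth domains, for fully nonlinear equations with data involving the principal curvatures.
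\end{abstract}

\section{Introduction}

\subsection{}
Points of $\R^{n+1}$ are written $X=(y,z)$, with $y\in\R^n$ and $z$ the vertical coordinate. A \emph{chord} of a bounded set is a connected component of its intersection with a vertical line. We denote its lower and upper ends by $X^-=(y,a)$ and $X^+=(y,b)$, its length by $\ell=b-a$, and the height of its midpoint by $m=(a+b)/2$. The set is \emph{Steiner symmetric} if all its chords have the same $m$. For a function $\Phi$ on the boundary of the set we consider the following hypothesis.

\medskip
\noindent{\bf Main Assumption.} $\Phi(X^+)\le\Phi(X^-)$ for every chord on almost every vertical line.
\medskip

Following Alexandrov \cite{A} and Li \cite{Li}, Li and Nirenberg \cite{LN1,LN2} studied this ordering when $\Phi$ is the mean curvature, or another elliptic function of the principal curvatures. They found that it does not imply symmetry by itself, and they obtained symmetry under further conditions on the vertical tangents. Their conjecture for the mean curvature, in which every vertical tangent plane is assumed to be a supporting plane, was proved by Li, Yan and Yao \cite{LYY}. Ghomi \cite{Gh} treated the higher mean curvatures of convex hypersurfaces. See \cite{Li2} for a survey and \cite{BFR} for a nonlocal curvature.

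The counterpart of Alexandrov's theorem for boundary value problems is that of Serrin \cite{S}. We show that in this setting the Main Assumption alone is enough. Let $G$ be a bounded connected open set, and let $u\in C^2(G)\cap C(\overline G)$ satisfy
\begin{equation}\label{eq}
\Delta u+f(y,u)=0,\quad u>0\quad\mbox{in }G,\qquad u=0\quad\mbox{on }\partial G.
\end{equation}
Here $f$ is continuous on $\R^n\times[0,\infty)$ and locally Lipschitz in $u>0$, locally uniformly in $y$. We write $q$ for the boundary value of $|\nabla u|$, understood in one of two ways.

\medskip
\noindent{\bf Condition L.} $G$ is a Lipschitz domain with connected boundary, and $f\ge0$. Then $q\in L^2(\partial G)$ exists as a nontangential limit.

\medskip
\noindent{\bf Condition C.} $|\nabla u|$ extends continuously to $\overline G$. Nothing is assumed about $\partial G$ or the sign of $f$.
\medskip

Our main result is

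\begin{thm}\label{t1}
Let $u$ solve (\ref{eq}) under Condition L or Condition C. If $q$ satisfies the Main Assumption, then $G$ is Steiner symmetric about some hyperplane $z=c$, and $u$ is even in $z-c$ and nonincreasing in $|z-c|$.
\end{thm}

The proof yields the quantitative estimate (\ref{est}) below. The torsion function and the first eigenfunction inherit every symmetry of the domain, so we have

\begin{cor}
A bounded Lipschitz domain with connected boundary is Steiner symmetric if and only if the inner normal derivative of its torsion function satisfies the Main Assumption. The same holds for the first Dirichlet eigenfunction.
\end{cor}

If $q$ is constant and $f=f(u)$, Theorem \ref{t1} applies in every direction and $G$ is a ball. For that case in nonsmooth domains see Garofalo and Lewis \cite{GL} and Figalli and Zhang \cite{FZ}. Reichel \cite{R} proved that a conductor with constant charge density is a ball. The next theorem is the one-directional form of his result; the conductor may have several components.

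\begin{thm}\label{t2}
Let $n\ge2$ and let $K\subset\R^{n+1}$ be a nonempty compact set with connected complement $\Omega$. Let $u\in C(\R^{n+1})$ be harmonic in $\Omega$, equal to $1$ on $K$, and zero at infinity. Suppose that $|\nabla u|$ extends continuously to $\overline\Omega$ and satisfies the Main Assumption on the chords of $K$. Then $K$ is Steiner symmetric.
\end{thm}

In smooth domains the equation need not be variational, and the ordered quantity may contain the principal curvatures $k=(k_1,\dots,k_n)$, taken with respect to the inner normal. Let $R(y,z)=(y,-z)$. Let $F(y,u,p,N)$ and $\Phi(q,k)$ be smooth for all values of their arguments, with $\Phi$ symmetric in $k$, and suppose that
$$
\Big(\frac{\partial F}{\partial N_{ij}}\Big)>0,\qquad F(y,u,Rp,RNR)=F(y,u,p,N),\qquad
\frac{\partial\Phi}{\partial q}<0,\qquad \frac{\partial\Phi}{\partial k_i}\ge0 .
$$

\begin{thm}\label{t3}
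Let $\partial G$ be smooth. Let $u\in C^\infty(\overline G)$ be positive in $G$, vanish on $\partial G$, and solve $F(y,u,\nabla u,\nabla^2u)=0$. If $\Phi(q,k)$ satisfies the Main Assumption, then $G$ is Steiner symmetric.
\end{thm}

\begin{cor}
Let $M$ be a smooth compact connected embedded hypersurface, and let $q$ be the inner normal derivative of the torsion function of its interior. Let $g(k)$ be smooth, symmetric and nondecreasing in each $k_i$. If $g(k)-\epsilon q$ satisfies the Main Assumption for some $\epsilon>0$, then $M$ is symmetric about a horizontal hyperplane.
\end{cor}

The examples in \cite{LN1} show that this fails for $\epsilon=0$.

\subsection{}
Theorem \ref{t3} is proved by a modification of Serrin's argument. The moving plane is not stopped when it first becomes orthogonal to the boundary; it is lowered to the highest midpoint of a chord. Under the hypotheses of Theorems \ref{t1} and \ref{t2} the Hopf Lemma is not available. We replace it by an inequality that holds for arbitrary functions.

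Let $u\ge0$ be continuous on $\R^{n+1}$, zero at infinity, and $C^2$ on the set $\{0<u<T\}$, where $T\le\infty$. For $0<t<T$, call $(y,t)$ \emph{regular} if $u_z(y,z)\ne0$ whenever $u(y,z)=t$. The regular pairs form an open set of full measure. Let $\mathcal R$ be the set of $X$ for which $(y,u(X))$ is regular. By the area formula, $\mathcal R$ contains almost all of $\{0<u<T,\ u_z\neq0\}$, and
\begin{equation}\label{area}
\int_{\mathcal R}\psi\,|u_z|\,dX=\int\!\!\int\sum\big[\psi(X^-)+\psi(X^+)\big]\,dy\,dt .
\end{equation}
The sum is over the chords of $\{u>t\}$ above $y$. Each $X\in\mathcal R$ is an end of exactly one chord of $\{u>u(X)\}$. We write $X^*$ for the other end, and $m(X)$ for the height of its midpoint. Note that $u_z(X^-)>0>u_z(X^+)$.

Let $A\in C^2(\R^{n+1})$ be convex, with $A(Rp)=A(p)$. Put
$$
Lu=\operatorname{div}\nabla A(\nabla u),\qquad P(p)=p\cdot\nabla A(p)-A(p),
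$$
$$
B(p,\bar p)=A(p)-A(\bar p)-\nabla A(\bar p)\cdot(p-\bar p)\ge0 .
$$

\begin{prop}\label{p1}
For every such $u$ and every $\chi\in C^1_c(0,T)$ with $\chi\ge0$,
\begin{equation}\label{ineq}
\frac12\int_{\mathcal R}\chi(u)\,B\big(\nabla u(X),R\nabla u(X^*)\big)\,dX
\le\int_{\mathcal R}m\,u_z\,\big[\chi(u)Lu+\chi'(u)P(\nabla u)\big]\,dX .
\end{equation}
\end{prop}

By (\ref{area}), the right side compares $Lu$ at two points of a vertical line where $u$ has the same value. This is the comparison made in Open Problems 1--3 of \cite{LN2}, and both the Laplacian and the mean curvature operator are allowed. For the Laplacian $B=\frac12|p-\bar p|^2$ and $P=\frac12|p|^2$, and we measure asymmetry by
$$
\E(u)=\int_{\mathcal R}|\nabla u(X)-R\nabla u(X^*)|^2\,dX .
$$
Let $d$ be the height of $G$. We shall prove that every solution of (\ref{eq}) under Condition L or C, extended by zero, satisfies
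\begin{equation}\label{est}
\E(u)\le 2d\int\sum\big(q(X^+)^2-q(X^-)^2\big)_+\,dy ,
\end{equation}
where the sum is over the chords of $G$.

The idea of moving chords according to their midpoints is not new. It underlies Brock's continuous Steiner symmetrization \cite{B}, which Brock and Henrot \cite{BH} applied to Serrin's problem, and it is the variation used in \cite{LYY}. Formally, (\ref{ineq}) is an explicit lower bound for the first variation of the energy under this motion. Our proof does not move the chords. It combines a differential inequality for running minima with a Pohozaev identity.

These results are global. They do not answer the local Open Problems of \cite{LN2}, and they do not cover an ordered quantity that depends on the curvatures alone. We also leave the following question.

\medskip
\noindent{\bf Open Problem.} Does Theorem \ref{t1} hold in Lipschitz domains when $f$ changes sign?
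\medskip

Proposition \ref{p1} and Theorem \ref{t1} are proved in Section 2. Theorems \ref{t2} and \ref{t3} are proved in Sections 3 and 4.

\section{Proof of Theorem \ref{t1}}

We fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$, and put $\eta_\epsilon(t)=\eta(t/\epsilon)$. Vectors are written $p=(p',p_z)$, and $e=(0,1)$.

\subsection{}
We begin with Proposition \ref{p1}. Replace $u$ by $\kappa(u)$, where $\kappa$ is smooth and nondecreasing, equals the identity on an open interval containing the support of $\chi$, vanishes near $0$, and is constant near $T$. This does not change (\ref{ineq}). So we may assume that $u\in C^2_c(\R^{n+1})$.

Define $V(p)=(\nabla_{p'}A(p),P(p))\in\R^n\times\R$. Then $V(Rp)=V(p)$, and
\begin{equation}\label{V}
V(\bar p)\cdot(p',-1)=A(\bar p)+\nabla A(\bar p)\cdot\big((p',0)-\bar p\big)
=A(p)-B(p,\bar p)-p_zA_{p_z}(\bar p).
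\end{equation}
For $w\in C^2$ and $\varphi=\varphi(y,t)\in C^1$, differentiation gives
\begin{equation}\label{div}
\operatorname{div}\Big(\varphi(y,w)\big[A(\nabla w)e-w_z\nabla A(\nabla w)\big]\Big)
=-w_z\big[V(\nabla w)\cdot(\nabla\varphi)(y,w)+\varphi(y,w)Lw\big].
\end{equation}

For $s\in\R$ let $D_s=\{(y,t):0<t<u(y,s)\}$. For $(y,t)\in D_s$ let $X_s^\pm(y,t)$ be the ends of the chord of $\{u>t\}$ through $(y,s)$. These ends jump where chords merge. The next lemma shows that the jumps have a favourable sign.

\begin{lem}\label{l1}
For $\varphi\in C^1_c(D_s)$ with $\varphi\ge0$, and for either choice of sign,
$$
\int_{D_s}\big[V(\nabla u(X_s^\pm))\cdot\nabla\varphi+\varphi\,Lu(X_s^\pm)\big]\,dy\,dt\ge0 .
$$
\end{lem}

\noindent{\bf Proof.} Since $A$ and $V$ are invariant under $R$, it suffices to treat $X_s^+$. For $z>s$ put
$$
v(y,z)=\min_{s\le\zeta\le z}u(y,\zeta)=\min_{0\le\theta\le1}u\big(y,s+\theta(z-s)\big).
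$$
The function $v$ is Lipschitz and nonincreasing in $z$. It is a minimum of functions with uniformly bounded Hessians, hence semiconcave. Its distributional Hessian is therefore the sum of a locally integrable part $Q$ and a negative semidefinite singular measure.

Let $w=v^\delta$ be a mollification of $v$. On the support of $\varphi$ we have $c\le t\le u(y,s)-c$ for some $c>0$. Moreover $v$ is close to $u(y,s)$ for $z$ near $s$, and $v=0$ for large $|X|$. Thus, for small $\delta$, the function $\varphi(y,w)$ is supported in a fixed compact subset of $\{z>s\}$. We integrate (\ref{div}) and use $w_z\le0$, $\nabla^2A\ge0$ and $\nabla^2w\le Q^\delta$, obtaining
$$
0\le\int(-w_z)\big[V(\nabla w)\cdot(\nabla\varphi)(y,w)+\varphi(y,w)A_{ij}(\nabla w)Q^\delta_{ij}\big]\,dX .
$$
As $\delta\to0$, $\nabla w\to\nabla v$ boundedly almost everywhere, and $Q^\delta\to Q$ in $L^1_{loc}$. So the same inequality holds with $v,Q$ in place of $w,Q^\delta$.

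Where $v<u$, the function $v$ is locally constant in $z$. Almost everywhere on $\{v=u\}$ we have $\nabla v=\nabla u$ and $Q=\nabla^2u$, because $Q$ is the approximate differential of $\nabla v$. Finally, if $v_z(X)<0$ then $X=X_s^+(y,v(X))$. The substitution $t=v(y,z)$, for each fixed $y$, now gives the lemma. \qed

\noindent{\bf Proof of Proposition \ref{p1}.} Put $W=\chi(u)Lu+\chi'(u)P(\nabla u)$ and $W^\pm=W(X^\pm)$. In Lemma \ref{l1} take
$$
\varphi(y,t)=\chi(t)\,\eta_\epsilon\big(u(y,s)-t\big).
$$
Average over the two signs and integrate in $s$. Writing $X=(y,s)$, we get $I_\epsilon+J_\epsilon\ge0$, where
\begin{align*}
I_\epsilon&=\frac12\sum_\pm\int\!\!\int\eta_\epsilon(u(X)-t)\,W(X_s^\pm)\,dt\,dX,\\
J_\epsilon&=\frac12\sum_\pm\int\!\!\int\chi(t)\,\eta_\epsilon'(u(X)-t)\,
V(\nabla u(X_s^\pm))\cdot(\nabla_yu(X),-1)\,dt\,dX .
\end{align*}
By dominated convergence,
$$
I_\epsilon\to I:=\int\!\!\int\sum\frac\ell2\,(W^++W^-)\,dy\,dt .
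$$
In $J_\epsilon$ the inner integral is bounded and has fixed compact support in $X$. If $X\in\mathcal R$, the two points $X_s^\pm(y,t)$ tend to $X$ and $X^*$, in some order, as $t\uparrow u(X)$. If $u_z(X)=0$, then by (\ref{V}) the scalar product in $J_\epsilon$ is at most $A(\nabla u(X))$. Write $p=\nabla u(X)$ and $\bar p=R\nabla u(X^*)$. Using (\ref{V}) on $\mathcal R$ as well, we find
\begin{align*}
\limsup_{\epsilon\to0}J_\epsilon\le{}&\int\chi(u)\big[A(p)-p_zA_{p_z}(p)\big]\,dX
-\frac12\int_{\mathcal R}\chi(u)B(p,\bar p)\,dX\\
&+\frac12\int_{\mathcal R}\chi(u)\,u_z\big[A_{p_z}(p)-A_{p_z}(\bar p)\big]\,dX .
\end{align*}
The last bracket equals $A_{p_z}(\nabla u(X))+A_{p_z}(\nabla u(X^*))$. It has the same value at both ends of a chord, while $u_z$ has opposite signs there. By (\ref{area}) the last integral vanishes.

Next take $w=u$ and $\varphi=\chi(t)$ in (\ref{div}), multiply by $z$, and integrate. This gives the Pohozaev identity
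$$
\int\chi(u)\big[A(p)-p_zA_{p_z}(p)\big]\,dX=\int z\,u_zW\,dX
=\int\!\!\int\sum(aW^--bW^+)\,dy\,dt .
$$
Since $a=m-\ell/2$ and $b=m+\ell/2$, the right side equals $\int_{\mathcal R}m\,u_zW\,dX-I$. Substituting in $0\le I+\limsup J_\epsilon$ proves (\ref{ineq}). \qed

\subsection{}
From now on $L=\Delta$. We pass to the boundary and prove (\ref{est}). Translate $G$ so that $-d\le z\le0$ on it. For an open set $U\subset G$, a function $\psi$ on $\partial U$ and $\delta>0$, put
$$
S_\delta(U,\psi)=\int\sum\eta_\delta(\ell)\,m\,\big[\psi(X^-)-\psi(X^+)\big]\,dy ,
$$
the sum being over the chords of $U$. When $U$ is Lipschitz and $\psi\in L^1(\partial U)$, we write $S_0(U,\psi)$ for the same expression without the factor $\eta_\delta(\ell)$. By the area formula,
\begin{equation}\label{L1}
|S_0(U,\psi)|\le 2d\,\|\psi\|_{L^1(\partial U)} .
\end{equation}
Since $-d\le m\le0$, the right side of (\ref{est}) is at least $2S_\delta(G,q^2)$, for $\delta>0$ and, under Condition L, for $\delta=0$.

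\begin{lem}\label{l2}
Let $U_j\subset G$ be open sets such that every compact subset of $G$ lies in $U_j$ for large $j$. If $\psi\in C(\overline G)$ and $\delta>0$, then $S_\delta(U_j,\psi)\to S_\delta(G,\psi)$.
\end{lem}

\noindent{\bf Proof.} Fix $y$. A chord of $U_j$ that contributes lies in one of the finitely many chords of $G$ longer than $\delta/2$. In each of these, one chord of $U_j$ converges to the whole chord, and the lengths of all the others tend to zero uniformly. So the sums converge for every $y$. They are bounded by $C/\delta$. \qed

\begin{lem}\label{l3}
Let $u\in C^2(G)\cap C(\overline G)$ be positive in $G$ and zero on $\partial G$. Suppose that $\Delta u$ is bounded and that $|\nabla u|$ extends to a function $q\in C(\overline G)$. Then
$$
\frac14\E(u)\le\int_{\mathcal R}m\,u_z\Delta u\,dX+\frac12\liminf_{\delta\to0}S_\delta(G,q^2).
$$
\end{lem}

\noindent{\bf Proof.} Apply (\ref{ineq}) with $T=\infty$ and $\chi=\eta_\epsilon$ on the range of $u$. By (\ref{area}), the term containing $\chi'$ equals
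\begin{equation}\label{bt}
\frac12\int\eta_\epsilon'(t)\int\sum m\,\big[q(X^-)^2-q(X^+)^2\big]\,dy\,dt .
\end{equation}
Split the sum using the weights $\eta_\delta(\ell)$ and $1-\eta_\delta(\ell)$. By Lemma \ref{l2}, applied to the sets $\{u>t\}$, the first part tends to $\frac12S_\delta(G,q^2)$ as $\epsilon\to0$.

Let $\omega$ be the modulus of continuity of $q$. On a chord shorter than $\delta$, the bracket in (\ref{bt}) is at most $\omega(\delta)[q(X^-)+q(X^+)]$ in absolute value. By (\ref{area}), the second part is therefore at most
$$
d\,\omega(\delta)\int\eta_\epsilon'(u)|\nabla u|^2\,dX
=-d\,\omega(\delta)\int\eta_\epsilon(u)\Delta u\,dX\le C\omega(\delta).
$$
Let $\epsilon\to0$ and then $\delta\to0$. \qed

\noindent{\bf Proof of (\ref{est}).} The function $f(y,u)$ has the same value at both ends of a chord of $\{u>t\}$. Hence, whether or not $u$ solves (\ref{eq}),
\begin{equation}\label{zero}
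\int_{\mathcal R}m\,u_zf(y,u)\,dX=0 .
\end{equation}
Under Condition C, (\ref{est}) follows at once from (\ref{zero}) and Lemma \ref{l3}.

Now assume Condition L, and let $\nu$ be the outer normal. We use two standard facts about Lipschitz domains.

\smallskip
(a) (\cite[Theorem 1.12]{V}.) There are smooth domains $G_j\Subset G$ exhausting $G$, and homeomorphisms $\Lambda_j:\partial G\to\partial G_j$ that converge to the identity uniformly and nontangentially. Their Jacobians are bounded above and below by positive constants and tend to $1$ almost everywhere. The normals $\nu_j\circ\Lambda_j$ tend to $\nu$ almost everywhere. There is a smooth vector field $Y$ with $Y\cdot\nu_j\ge c>0$ on every $\partial G_j$.

(b) (\cite{JK}, \cite{V}.) If a harmonic function has boundary values in $H^1(\partial G)$, then its gradient has nontangential limits almost everywhere and has nontangential maximal function in $L^2(\partial G)$.
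\smallskip

The solution $u$ is the sum of a $C^1$ Newtonian potential and such a harmonic function. So $\nabla u$ has the properties in (b), with boundary value $-q\nu$. Also $u\in H^1_0(G)$. Integrating over $G_j$ and letting $j\to\infty$ gives the identities of Green and Rellich:
\begin{equation}\label{GR}
\begin{aligned}
\int_{\partial G}\psi q&=-\int_G(\nabla u\cdot\nabla\psi+\psi\Delta u)\qquad\mbox{for smooth }\psi,\\
\frac12\int_{\partial G}q^2\,Y\cdot\nu&=\int_G\Big[\partial_iY_l\,u_iu_l-\frac12|\nabla u|^2\operatorname{div}Y+(Y\cdot\nabla u)\Delta u\Big].
\end{aligned}
\end{equation}

Since $f\ge0$, we can choose smooth, positive, uniformly bounded functions $f_j$ tending to $f(y,u)$ almost everywhere in $G$. Let $u_j>0$ solve $-\Delta u_j=f_j$ in $G_j$ with zero boundary values, and let $q_j=|\nabla u_j|$ on $\partial G_j$. The $u_j$, extended by zero, are uniformly bounded and converge to $u$ in $H^1_0(G)$ and in $C^1_{loc}(G)$.

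The identities (\ref{GR}) hold for $u_j$ on $G_j$, and their right sides converge to those for $u$. By the second identity and (a), $q_j\circ\Lambda_j$ is bounded in $L^2(\partial G)$. By the first it tends weakly to $q$. The second also gives convergence of weighted $L^2$ norms, with weights that are bounded above and below and converge almost everywhere. Hence $q_j\circ\Lambda_j\to q$ strongly in $L^2(\partial G)$.

Let $\psi\in C(\overline G)$. The areas of the $\partial G_j$ are bounded, so $S_\delta(G_j,\psi)\to S_0(G_j,\psi)$ as $\delta\to0$, uniformly in $j$. The same is true for $G$. Lemma \ref{l2} then gives $S_0(G_j,\psi)\to S_0(G,\psi)$. We also have
$$
\|q_j^2-\psi\|_{L^1(\partial G_j)}\to\|q^2-\psi\|_{L^1(\partial G)},
$$
and the right side can be made as small as we please. By (\ref{L1}),
$$
S_0(G_j,q_j^2)\to S_0(G,q^2).
$$
Applying Lemma \ref{l3} and (\ref{zero}) to $u_j$, we obtain
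$$
\frac14\E(u_j)\le d\,\|\nabla u_j\|_{L^2}\,\|f_j-f(y,u_j)\|_{L^2(G_j)}+\frac12S_0(G_j,q_j^2)
\longrightarrow\frac12S_0(G,q^2).
$$

It remains to check that $\E(u)\le\liminf\E(u_j)$. By (\ref{area}),
$$
\E(u)=\int\!\!\int\sum|\nabla u(X^+)-R\nabla u(X^-)|^2
\Big(\frac1{|u_z(X^+)|}+\frac1{|u_z(X^-)|}\Big)\,dy\,dt .
$$
Almost every $(y,t)$ is regular for $u$ and for all the $u_j$. At such a pair, by $C^1_{loc}$ convergence, each chord of $\{u>t\}$ is a limit of chords of $\{u_j>t\}$, and the gradients at the ends converge. Fatou's lemma completes the proof of (\ref{est}). \qed

\subsection{}
\noindent{\bf Proof of Theorem \ref{t1}.} By (\ref{est}) and the Main Assumption, $\E(u)=0$. Take any chord at a regular pair $(y,t)$. Nearby, the heights of its ends are $C^1$ functions $a(y,t)$, $b(y,t)$, and $\nabla u(X^+)=R\nabla u(X^-)$. Differentiating $u(y,a)=u(y,b)=t$ gives
$$
\nabla a=\frac{(-\nabla_yu,1)}{u_z}(X^-)=-\frac{(-\nabla_yu,1)}{u_z}(X^+)=-\nabla b .
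$$
Thus $a+b$ is locally a constant $2c$. Let $R_c$ be the reflection in $z=c$. Then $w=u-u\circ R_c$ vanishes near $X^+$.

Let $G'$ be the component of $G\cap R_cG$ containing $X^+$. In $G'$ we have $|\Delta w|\le C|w|$ locally. By the unique continuation theorem \cite{Ar}, a solution of this inequality that vanishes on an open subset of a connected open set vanishes identically. So $w=0$ in $G'$.

Suppose $X\in G\cap\partial G'$. Then $u(R_cX)=u(X)>0$, so $X\in G\cap R_cG$, which is impossible for a boundary point of a component. Hence $G'=G$, and both $G$ and $u$ are invariant under $R_c$.

A bounded set has at most one horizontal hyperplane of symmetry. So $c$ is the same for all chords at regular pairs. For almost every $(y,t)$, the set $\{z:u(y,z)>t\}$ is therefore empty or an interval centred at $c$. By continuity, $u$ is nonincreasing in $|z-c|$ on every vertical line, and $G=\{u>0\}$ is Steiner symmetric. \qed

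\section{Proof of Theorem \ref{t2}}

Place $K$ in $\{z>0\}$, and write $q=|\nabla u|$ on $\overline\Omega$. We have $0<u<1$ in $\Omega$. Apply Proposition \ref{p1} with $T=1$ and
$$
\chi(t)=\eta_{\epsilon}(t)\,\eta_\epsilon(1-t).
$$
As $\Delta u=0$, the right side of (\ref{ineq}) consists of one term from the levels near $0$ and one from the levels near $1$.

At infinity $u$ is comparable to $|X|^{1-n}$, and $|\nabla u|\le C|X|^{-n}$. Put $\epsilon=r^{1-n}$. On $\{\epsilon/2<u<\epsilon\}$, $|X|$ is comparable to $r$ and $|m|\le Cr$. So the first term is at most
$$
C\,r^{n-1}\cdot r\cdot r^{-3n}\cdot r^{n+1}=Cr^{1-n},
$$
which tends to zero. The same bounds show that $\int\eta_\epsilon'(u)|\nabla u|^2\le C$. Since $\int\chi'(u)|\nabla u|^2=0$, we also have $\int\eta_\epsilon'(1-u)|\nabla u|^2\le C$.

The second term is
$$
\frac12\int\eta_\epsilon'(1-t)\int\sum m\,\big[q(X^+)^2-q(X^-)^2\big]\,dy\,dt .
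$$
Split it as in Lemma \ref{l3}. The short chords contribute at most $C\omega(\delta)$.

For the long chords, fix $y$ and let $t\uparrow1$. Suppose chords of $\{u>t\}$ longer than $\delta/2$ converge to an interval. That interval lies in $K$. The converging chords eventually contain the whole chord of $K$ through its midpoint, so the interval is that chord of $K$. Conversely, each chord of $K$ is the limit of the chords of $\{u>t\}$ containing it.

The long part therefore tends to the corresponding sum over the chords of $K$. That sum is nonpositive, by the Main Assumption and $m>0$. Letting $\delta\to0$, we get $\E(u)=0$.

The argument of Section 2.3 now applies, with $\Omega=\{u<1\}$ in place of $G=\{u>0\}$. It shows that $u$ is even in some $z-c$ and nonincreasing in $|z-c|$. Hence $K=\{u=1\}$ is Steiner symmetric. \qed

\section{Proof of Theorem \ref{t3}}

\subsection{}
Let $M=\partial G$. Here $q$ is the inner normal derivative of $u$, a smooth function on $M$. Let $\lambda_0$ be the supremum of $m$ over the chords on those lines where the Main Assumption holds. For $\lambda\ge\lambda_0$ put $G_\lambda=G\cap\{z>\lambda\}$.

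On almost every vertical line, $R_\lambda G_\lambda\subset G$. Since $G$ is the interior of its closure, this inclusion holds everywhere. Applying it to all higher planes shows that the segment from $X\in G_\lambda$ to $R_\lambda X$ lies in $G$.

The function $w_\lambda=u\circ R_\lambda-u$ is nonnegative on $\partial G_\lambda$. In $G_\lambda$ it satisfies an equation
\begin{equation}\label{lin}
a_{ij}w_{ij}+b_iw_i+c\,w=0 .
\end{equation}
The matrix $(a_{ij})$ is the average of $\partial F/\partial N$ along the segment joining the jets of $u$ and $u\circ R_\lambda$. The coefficients are smooth, with bounds and ellipticity independent of $\lambda$. The invariance of $F$ gives
\begin{equation}\label{az}
a_{iz}=0\quad\mbox{on }\{z=\lambda\}\quad\mbox{for every horizontal index }i.
\end{equation}

Suppose $w_\lambda$ vanishes on a component of $G_\lambda$. The chords of $G$ through that component have midpoints at height $\lambda$. Their union $G'$ is open, and $u\circ R_\lambda=u$ on its closure. If $X\in G\cap\overline{G'}$, then $X$ and $R_\lambda X$ both lie in $G$. A small ball about the higher of the two meets the component, so $X\in G'$. Thus $G'=G$, and the theorem holds. We assume from now on that this does not happen for any $\lambda\ge\lambda_0$, and derive a contradiction.

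The maximum principle holds for (\ref{lin}) in subdomains of sufficiently small measure \cite{BN}. Hence $w_\lambda\ge0$ when $\lambda$ is near the top of $G$. Whenever $w_\lambda\ge0$, the strong maximum principle gives $w_\lambda>0$ in $G_\lambda$. If $\lambda>\lambda_0$, this positivity persists on a large compact subset when $\lambda$ is lowered slightly, and the small measure principle applies to the remainder. By continuity we reach $\lambda_0$, so that
$$
w:=w_{\lambda_0}>0\quad\mbox{in }G_{\lambda_0}.
$$
We take $\lambda_0=0$.

\subsection{}
Choose chords satisfying the Main Assumption whose midpoint heights tend to $0$. We may suppose that their ends $X_j^\pm$ converge to points $X^\pm\in M$. Then $X^-=RX^+$ and $\Phi(X^+)\le\Phi(X^-)$.

\medskip
\noindent{\it Case 1: $X^+\ne X^-$.} Near $X^+$ the domain $G$ lies in $RG$, and their boundaries touch at $X^+$. Hence $k_i(X^+)\ge k_i(X^-)$ when the curvatures are listed in increasing order. Also $w(X^+)=0$, so the Hopf Lemma gives $q(X^-)>q(X^+)$. It follows that $\Phi(X^+)>\Phi(X^-)$, a contradiction.

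\medskip
\noindent{\it Case 2: $X^+=X^-$.} Take this point as the origin. It is a limit of shrinking chords, so the tangent plane there is vertical. Write $y=(x_1,x')$, with the $x_1$-axis along the inner normal. Near the origin $G=\{x_1>\psi(x',z)\}$, with $\nabla\psi(0)=0$. Regard $q$ and $\Phi$ as functions of $(x',z)$. The two points $X_j^\pm$ have the same $x'$, so the mean value theorem gives
\begin{equation}\label{dz}
\partial_z\Phi(0)\le0 .
\end{equation}

The inclusion $RG_0\subset G$ means that $\psi(x',z)\ge\psi(x',-z)$ for $z\ge0$. In particular $\psi_z(x',0)\ge0$, with equality at $x'=0$. With Greek indices for $x'$, it follows that at the origin
\begin{equation}\label{third}
\psi_{z\alpha}=0,\qquad(\psi_{z\alpha\beta})\ge0,\qquad\psi_{zzz}\ge0 .
\end{equation}

We use Serrin's corner lemma in the form of \cite[Lemma S]{GNN}. Let $w$ be a smooth positive solution of (\ref{lin}) in a wedge $\{\rho<0,\ \sigma<0\}$ with smooth transversal faces, and let $w=0$ at a point of the edge. Suppose that $a_{ij}\rho_i\sigma_j$ and its first derivatives along the edge vanish at that point. Then, in any direction entering the wedge transversally to both faces, the first or the second derivative of $w$ is positive.

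Take $\rho=\psi-x_1$ and $\sigma=-z$. By (\ref{az}), $a_{ij}\rho_i\sigma_j=-a_{zz}\psi_z$ on the edge. By (\ref{third}) this vanishes to second order at the origin, so the lemma applies. Since $u_z(0)=0$, we have $\nabla w(0)=0$. The second derivative of $w$ along $\partial_{x_1}+\partial_z$ is $-4u_{x_1z}(0)$. Therefore
$$
\partial_zq(0)=u_{x_1z}(0)<0 .
$$

Finally, regard $\Phi$ as an orthogonally invariant function of the shape operator. Its derivative $(\Phi^{ij})$ with respect to that matrix is positive semidefinite. Near the origin the shape operator is $\nabla^2\psi+O(|\nabla\psi|^2)$. By (\ref{third}), $\nabla^2\psi(0)$ commutes with the reflection $z\mapsto-z$. Hence so does $(\Phi^{ij})$, and $\Phi^{z\alpha}=0$. Using (\ref{third}) once more, we find at the origin
$$
\partial_z\Phi=\Phi_q\,\partial_zq+\Phi^{zz}\psi_{zzz}+\Phi^{\alpha\beta}\psi_{z\alpha\beta}>0 .
$$
This contradicts (\ref{dz}), and Theorem \ref{t3} is proved. \qed

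\end{document}
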